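\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\tit}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip\noindent\ignorespaces}

\title{A short proof of the local dimension-free estimates\\
for sublevel sets of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\S1. The result}

We write $B_c(0,1)$ for the open unit ball of $\C^n$, and $B(u,r)$ for the
open ball of $\R^n$ with center $u$ and radius $r$. If $B$ is a real ball,
then $\Vol_B(E)=\Vol(B\cap E)/\Vol(B)$. The length of a set $E\subset\R$ is
denoted by $|E|$.

This note gives an elementary proof of the following theorem of F.~Nazarov,
M.~Sodin and A.~Volberg [NSV2].

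\tit{Theorem}
{\it Suppose that $F$ is analytic and non-constant in $B_c(0,1)$, and that
$|F|\le1$ there. Fix $0<\e\le\frac14$ and a real ball $B\subset B(0,1-\e)$,
and define $M>0$ by $\Vol_B\{|F|\ge M\}=1/e$. Put
$L=\log\frac1{|F(0)|}$ and $\sigma=48\e^{-3}L$. Then, for all $\la>1$,
\[
\Vol_B\{|F|\le(8\la)^{-\sigma}M\}\le\frac1\la \tag{1.1}
\]
and
\[
\Vol_B\{|F|\ge(8\la)^{\sigma}M\}\le e^{-\la}. \tag{1.2}
\]}

The proof gives, in fact, the smaller exponent
$\sigma=16\bigl(7+\log_8\frac1\e\bigr)\e^{-2}L$. It also applies to some
convex bodies whose curvature vanishes at certain points; see \S5. The case
$F(0)=0$ is vacuous, and $L>0$ by the maximum principle, so we assume
throughout that $0<L<\infty$.

Estimates of this kind are usually derived from a Remez inequality on straight
segments. J.~Bourgain [B] and S.~Bobkov [Bo1], [Bo2] did this with the Knothe
map; for other methods and sharp results, see [NSV1], [CW], [Br], [BN] and [F].
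The difficulty in the theorem is that the Remez exponent of $F$ on a segment
cannot be bounded in terms of $L$ and $\e$ [NSV2, \S4]. The proof in [NSV2],
the only earlier one known to us, overcomes this by a non-linear change of
variable that collapses a sphere to the origin. One must then check that this
map is injective, that its image is large, that its Jacobian is logarithmically
concave, and that pre-images of balls are convex. After that one applies the
weighted geometric Kannan--Lov\'asz--Simonovits lemma, proved in [NSV1] by
needle decomposition.

We use neither the change of variable nor localization. Our observation is that
most segments of the Knothe map in a ball are short, of length about
$n^{-1/2}$, and that a segment of length $h$ has to be bent only by about $h^2$
to lie on an analytic disk through the origin. Displacements of order $1/n$ are
handled by a plain comparison of volumes. This argument does not recover the
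finer intermediate inequality [NSV2, (1.3)], which the theorem does not require.

There are three ingredients, all proved below. The only result we quote for
them is Carath\'eodory's theorem on approximation by finite Blaschke products.

\tit{A. The Knothe map:}
Call a subset of $\R^n$ {\it elementary} if it is a non-empty finite union of
boxes $\prod_j[a_j,b_j)$. The following is due to H.~Knothe [K]; we recall the
construction in \S2.

\tit{Lemma A}
{\it Let $P,Q\subset\R^n$ be elementary and $\beta=\Vol(Q)/\Vol(P)$. There is a
piecewise affine map $S:P\to Q$ such that the maps $S_t(x)=(1-t)x+tS(x)$,
$0\le t\le1$, satisfy
\[
\Vol(S_tY)\ge\beta^t\Vol(Y)\qquad\text{for every Borel set }Y\subset P.
\]}

\tit{B. A Remez inequality in the disk:}
This is a variant of [NSV2, Lemma~B]. In \S3 we prove it by the classical
device of averaging the logarithm, one Blaschke factor at a time.

\tit{Lemma B}
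{\it Let $f$ be analytic in the unit disk, with $|f|\le1$. Let $0<\delta<1$,
$|w_0|^2\le1-\delta$ and $f(w_0)\ne0$. Then, for every closed interval
$I\subset[-1+\delta,1-\delta]$ and every $E\subset I$ of positive length,
\[
\max_I|f|\le\Bigl(\frac{128|I|}{|E|}\Bigr)^{\kappa}\sup_E|f|,
\qquad \kappa=\frac4{\delta^2}\log\frac1{|f(w_0)|}.
\]}

\tit{C. Bending a short segment:}
From [NSV2] we borrow the idea of reaching the origin by multiplying by a
Blaschke factor of a square. Our factor depends only on the time $t$, and not
on the point of the space, so at each moment it acts as an ordinary dilation.
The next lemma is deduced from Lemma~B in \S4.

\tit{Lemma C}
{\it Let $F$, $\e$, $L$ be as in the theorem, $\kappa=16\e^{-2}L$, and
$0<h\le1-\e$. There is a continuous function $s:[0,1]\to(0,1]$ such that:
\begin{enumerate}
\item[\rm(1)] $|z/s(t)-z|\le16h^2t/\e$ for all $z\in B(0,1-\e)$ and $t\in[0,1]$;
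\item[\rm(2)] if $x,y\in B(0,1-\e)$, $|x-y|\le2h$, and $E\subset[0,1]$ has
positive length, then
\[
|F(y)|\le\Bigl(\frac{128}{|E|}\Bigr)^{\kappa}
\sup_{t\in E}\bigl|F\bigl(s(t)[(1-t)x+ty]\bigr)\bigr|.
\]
\end{enumerate}}

\tit{Proof of Theorem:}
Fix $\la>1$, and set $\kappa=16\e^{-2}L$ and $\Lambda=(8^7\la^3/\e)^\kappa$.
We claim that, for every $c>0$,
\[
\Vol_B\{|F|\le c\}\ge\frac1{2\la}
\quad\Longrightarrow\quad
\Vol_B\{|F|>\Lambda c\}\le e^{-\la}. \tag{1.3}
\]
This suffices. Indeed, $7+\log_8\frac1\e\le7+\frac1\e\le\frac3\e$, so
\[
\Lambda<(8\la)^{(7+\log_8\frac1\e)\kappa}\le(8\la)^{\sigma}.
\]
For $c=M$ the hypothesis of (1.3) holds, because $1-\frac1e>\frac12$, and we
get (1.2). For $c=(8\la)^{-\sigma}M$ the conclusion of (1.3) fails, because
$\Lambda c<M$. Hence the hypothesis fails too, and we get (1.1).

Suppose that (1.3) is false. Write $B=B(u,r)$ and $\alpha=\frac1{8\la}$, and
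put $\mu(Y)=\Vol(Y)/\Vol(B)$ for all Borel sets $Y\subset\R^n$, whether or not
they lie in $B$. The set $A=B\cap\{|F|\le c\}$ satisfies $\mu(A)\ge4\alpha$.
Exhausting open sets by boxes, choose elementary sets
\[
P\subset B,\quad \mu(P)\ge1-\alpha,
\qquad\text{and}\qquad
Q\subset B\cap\{|F|>\Lambda c\},\quad \mu(Q)\ge e^{-\la}.
\]
Let $S:P\to Q$ be given by Lemma~A. Then $S_tP\subset B$ and, since
$\beta\ge e^{-\la}$,
\[
\mu(Y)\le e^{\la t}\mu(S_tY)\qquad\text{for }Y\subset P. \tag{1.4}
\]

{\it Most segments are short.} Here we use the midpoint argument of
J.~Arias-de-Reyna, K.~Ball and R.~Villa [ABV]. Define $h\in(0,r)$ by
$(1-h^2/r^2)^{n/2}=e^{-3\la}$, and note that $nh^2\le6\la r^2$. Let
\[
X=\{x\in P:\ |S(x)-x|\le2h\}.
\]
By the parallelogram law, $S_{1/2}$ maps $P\setminus X$ into the ball
$B(u,\sqrt{r^2-h^2})$, whose $\mu$-measure is $e^{-3\la}$. So (1.4) gives
$\mu(P\setminus X)\le e^{-5\la/2}\le\alpha$, and therefore
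\[
\mu(X)\ge1-2\alpha. \tag{1.5}
\]

{\it At each early moment, many bent segments are in $A$.} Take the function
$s$ of Lemma~C for this $h$, and let
\[
Y_t=\{x\in P:\ s(t)S_t(x)\notin A\}.
\]
The sets $S_tY_t$ and $A/s(t)$ are disjoint. By part (1) of Lemma~C, both lie
in the ball $B(u,r+16h^2t/\e)$, whose $\mu$-measure is
\[
\Bigl(1+\frac{16h^2t}{\e r}\Bigr)^n\le e^{96\la rt/\e}\le e^{96\la t/\e}.
\tag{1.6}
\]
Also, $\mu(A/s(t))\ge4\alpha$, since $s(t)\le1$. Thus, for
$0\le t\le\tau:=\frac{\alpha\e}{256\la}$, inequality (1.4) yields
\[
\mu(Y_t)\le e^{\la t}\bigl(e^{96\la t/\e}-4\alpha\bigr)
\le e^{\alpha/2}-4\alpha\le1-3\alpha.
\]
Together with (1.5), this shows that $\mu(X\setminus Y_t)\ge\alpha$ for all
$t\in[0,\tau]$.

By Fubini's theorem, there is a point $x\in X$ for which the set
$E=\{t\in[0,\tau]:\ s(t)S_t(x)\in A\}$ has length at least
$\alpha\tau=2^{-14}\e\la^{-3}$. Part (2) of Lemma~C, with $y=S(x)$, now gives
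\[
|F(S(x))|\le(2^{21}\la^3/\e)^{\kappa}c=\Lambda c.
\]
This is impossible, since $S(x)\in Q$. \hfill$\square$

\section*{\S2. Proof of Lemma A}

It is enough to find $S:P\to Q$ such that
\begin{enumerate}
\item[(i)] $P$ splits into finitely many boxes, on each of which $S$ is affine
with a diagonal linear part whose entries $d_1,\dots,d_n$ are positive and have
product $\beta$;
\item[(ii)] each $S_t$, $0\le t\le1$, is one-to-one.
\end{enumerate}
Indeed, on each box $S_t$ then multiplies volumes by
$\prod_j(1-t+td_j)\ge\prod_jd_j^{\,t}=\beta^t$, and the images of different
boxes are disjoint.

We use induction on $n$, starting from the one-point space $\R^0$ of volume
$1$. Write $x=(x_1,x')$, and let $P(x_1),Q(y_1)\subset\R^{n-1}$ be the sections
of $P$ and $Q$. For $x_1$ in the projection of $P$ to the first axis, let
$g(x_1)$ be the largest number $g$ such that
\[
\int_{-\infty}^{g}\Vol Q(\xi)\,d\xi=\beta\int_{-\infty}^{x_1}\Vol P(\xi)\,d\xi.
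\]
The function $g$ is strictly increasing, and $Q(g(x_1))$ is non-empty. Both
integrands are step functions. Hence the projection splits into finitely many
half-open intervals, on each of which the sections $P(x_1)$ and $Q(g(x_1))$ do
not change and $g$ is affine with slope $\beta\Vol P(x_1)/\Vol Q(g(x_1))$.

Over each such interval put $S(x)=(g(x_1),S'(x'))$, where $S'$ is the map
between the two sections supplied by the induction hypothesis. Then (i) holds.
The first coordinate of $S_t(x)$ is a strictly increasing function of $x_1$, so
it determines $x_1$. The remaining coordinates then determine $x'$ by the
induction hypothesis, which proves (ii). \hfill$\square$

\section*{\S3. Proof of Lemma B}

Carath\'eodory's theorem (see, e.g., [MR, Theorem~3.1]) says that every
analytic function in the unit disk with $|f|\le1$ is a locally uniform limit of
finite Blaschke products. So we may assume that $f$ is such a product. It is
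then enough to show that, for each of its factors
$b(w)=\frac{w-\zeta}{1-\bar\zeta w}$ and each $y\in I$,
\[
\frac1{|E|}\int_E\log\Bigl|\frac{b(y)}{b(x)}\Bigr|\,dx
\le\frac4{\delta^2}\,\log\frac1{|b(w_0)|}\cdot\log\frac{128|I|}{|E|}.
\tag{3.1}
\]
The lemma follows on adding these inequalities, because the mean of $\log|f|$
over $E$ does not exceed $\log\sup_E|f|$.

Put $m=1-|\zeta|$ and $d=|x-\zeta|$, where $x\in I$. Since
$1-|\zeta|^2\le2m$ and $|1-\bar\zeta y|\ge m$, we have the two bounds
\begin{align*}
\Bigl|\frac{b(y)}{b(x)}\Bigr|&\le\frac1{|b(x)|}
=\Bigl|\frac{1-|\zeta|^2}{x-\zeta}-\bar\zeta\Bigr|\le1+\frac{2m}d,\\
\Bigl|\frac{b(y)}{b(x)}\Bigr|
&=\Bigl|1+\frac{1-|\zeta|^2}{1-\bar\zeta y}\cdot\frac{y-x}{x-\zeta}\Bigr|
\le1+\frac{2|I|}d.
\end{align*}
Let $\xi$ be the point of $I$ nearest to $\zeta$, so that
$|x-\xi|\le\min(d,|I|)$. As $\delta\le1-|x|\le d+m$, we obtain
\[
\delta\log^+\Bigl|\frac{b(y)}{b(x)}\Bigr|
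\le d\log\Bigl(1+\frac{2m}d\Bigr)+m\log\Bigl(1+\frac{2|I|}d\Bigr)
\le2m+m\log\frac{3|I|}{|x-\xi|}.
\]
Among all sets of length $|E|$, the interval centered at $\xi$ gives the
largest mean of $\log\frac1{|x-\xi|}$, namely $\log\frac{2e}{|E|}$. So the left
side of (3.1) is at most $\frac m\delta\log\frac{6e^3|I|}{|E|}$. It remains to
note that $6e^3<128$ and that
\[
2\log\frac1{|b(w_0)|}\ge1-|b(w_0)|^2
=\frac{(1-|w_0|^2)(1-|\zeta|^2)}{|1-\bar\zeta w_0|^2}
\ge\delta\,\frac{1-|\zeta|}{1+|\zeta|}\ge\frac{\delta m}2.
\]
This proves (3.1). \hfill$\square$

\section*{\S4. Proof of Lemma C}

Let $\delta=\e/2$, $a=1-\delta$ and $\rho=\frac h{h+\delta}$. Then
$\rho\le h/\delta$, and $\rho\le1-\delta$ because $h+\delta\le1$. Define
\[
\varphi(w)=\frac{a+w^2}{1+aw^2},\qquad
w_t=(2t-1)\rho,\qquad
s(t)=\frac{\varphi(w_t)}{\varphi(\rho)}.
\]
The function $\varphi$ maps the unit disk into itself, vanishes at $i\sqrt a$,
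and is at least $a$ on $(-1,1)$.

\tit{The dilation is small:}
Since $\rho^2-w_t^2=4\rho^2t(1-t)$, we have
\[
0\le\frac1{s(t)}-1
=\frac{(1-a^2)(\rho^2-w_t^2)}{(1+a\rho^2)(a+w_t^2)}
\le\frac{8\delta\rho^2t}{a}\le\frac{16h^2t}{\e a}.
\]
Points of $B(0,1-\e)$ have norm less than $a$, so (1) follows.

\tit{The bent segment lies on a disk through the origin:}
Put $p=\frac{x+y}2$, $v=\frac{y-x}2$ and $z(w)=p+\frac w\rho\,v$. Then
$|v|\le h$ and $z(w_t)=(1-t)x+ty$. For complex $\omega$ with $|\omega|\le1$,
\[
|p+\omega v|^2\le|p|^2+2|\langle p,v\rangle|+|v|^2
=\max(|x|^2,|y|^2)<(1-\e)^2.
\]
If $|w|<1$, then $w/\rho$ is within $\frac1\rho-1=\frac\delta h$ of such an
$\omega$, and so $|z(w)|<1-\e+\delta=a\le\varphi(\rho)$. Therefore
\[
f(w)=F\Bigl(\frac{\varphi(w)}{\varphi(\rho)}\,z(w)\Bigr)
\]
is analytic in the unit disk, and $|f|\le1$. Moreover,
\[
f(i\sqrt a)=F(0),\qquad f(\rho)=F(y),\qquad
f(w_t)=F\bigl(s(t)[(1-t)x+ty]\bigr).
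\]
Apply Lemma~B with $w_0=i\sqrt a$ to the interval $I=[-\rho,\rho]$ and its
subset $\{(2t-1)\rho:\ t\in E\}$, which has length $|I|\,|E|$. The exponent is
$4\delta^{-2}L=16\e^{-2}L$, and we get (2). \hfill$\square$

\section*{\S5. Flatter bodies}

The proof of the theorem is complete; this section is a supplement. It is
remarked in [NSV2] that the theorem holds for convex bodies of curvature
bounded below, that it fails for thin rectangles, and that the curvature
condition can probably be weakened. The argument above gives one such
weakening.

{\it Let $k\ge1$ be an integer, let $\gamma>0$, and let $V\subset B(0,1-\e)$ be
a non-empty open convex set that contains the ball
$B\bigl(\frac{x+y}2,\gamma|x-y|^{2k}\bigr)$ whenever $x,y\in V$. Then {\rm(1.1)}
and {\rm(1.2)} hold with $V$ in place of $B$ and with
$\sigma=C(\e,\gamma,k)L$.}

To see this, replace $w^2$ by $w^{2k}$ in the definition of $\varphi$. Since
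$\rho^{2k}-w_t^{2k}\le4k\rho^{2k}t$, the bound in part (1) of Lemma~C becomes
$8k\delta^{1-2k}h^{2k}t$. The zeroes of $\varphi$ now satisfy
$|w|^2=a^{1/k}\le1-\delta/k$, so part (2) holds with the exponent $k^2\kappa$.

In \S1 the roundness of $B$ was used only for (1.5) and (1.6). Normalize $\mu$
by $\mu(V)=1$. For $\eta>0$ write $V_\eta=V+B(0,\eta)$ and
$V_{-\eta}=\{x:\ B(x,\eta)\subset V\}$. Choose $\eta$ with
$\mu(V_{-\eta})=e^{-3\la}$, and let $h=\min\{1-\e,(\eta/\gamma)^{1/(2k)}\}$.
Every segment in $V$ longer than $2h$ has its midpoint in $V_{-\eta}$, so
(1.5) holds as before.

Next, for $t>0$ the sets $S_tY_t$ and $A/s(t)$ lie in $V_{\theta\eta}$, where
$\theta=Kt$ and $K=8k\delta^{1-2k}/\gamma$. Since
$\theta V_{-\eta}+V_{\theta\eta}\subset(1+\theta)V$, the Brunn--Minkowski
inequality gives $\mu(V_{-\eta})^\theta\mu(V_{\theta\eta})\le1$. So (1.6) is
replaced by $\mu(V_{\theta\eta})\le e^{3K\la t}$. Taking
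$\tau=\frac{\alpha}{2(3K+1)\la}$, we arrive at (1.3) with
$\Lambda=\bigl(2^{14}(3K+1)\la^3\bigr)^{k^2\kappa}$, and the assertion follows
as in \S1. \hfill$\square$

\begin{thebibliography}{NSV2}

\bibitem[ABV]{ABV} J.~Arias-de-Reyna, K.~Ball and R.~Villa,
{\it Concentration of the distance in finite dimensional normed spaces},
Mathematika {\bf45} (1998), 245--252.

\bibitem[Bo1]{Bo1} S.~G.~Bobkov, {\it Large deviations via transference plans},
Advances in Mathematics Research, vol.~2, Nova Science, 2003, 151--175.

\bibitem[Bo2]{Bo2} S.~G.~Bobkov, {\it Large deviations and isoperimetry over
convex probability measures with heavy tails},
Electron. J. Probab. {\bf12} (2007), 1072--1100.

\bibitem[BN]{BN} S.~G.~Bobkov and F.~L.~Nazarov, {\it Sharp dilation-type
inequalities with fixed parameter of convexity},
Zap. Nauchn. Sem. POMI {\bf351} (2007), 54--78.

\bibitem[B]{B} J.~Bourgain, {\it On the distribution of polynomials on high
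dimensional convex sets}, Lecture Notes in Math. {\bf1469} (1991), 127--137.

\bibitem[Br]{Br} A.~Brudnyi, {\it The distribution of values of analytic
functions on convex bodies}, arXiv:math/0104271.

\bibitem[CW]{CW} A.~Carbery and J.~Wright, {\it Distributional and $L^q$ norm
inequalities for polynomials over convex bodies in $\R^n$},
Math. Res. Lett. {\bf8} (2001), 233--248.

\bibitem[F]{F} M.~Fradelizi, {\it Concentration inequalities for $s$-concave
measures of dilations of Borel sets and applications},
Electron. J. Probab. {\bf14} (2009), 2068--2090.

\bibitem[K]{K} H.~Knothe, {\it Contributions to the theory of convex bodies},
Michigan Math. J. {\bf4} (1957), 39--52.

\bibitem[MR]{MR} J.~Mashreghi and T.~Ransford, {\it Approximation in the closed
unit ball}, arXiv:1701.05538.

\bibitem[NSV1]{NSV1} F.~Nazarov, M.~Sodin and A.~Volberg, {\it The geometric
Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for volumes of
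sublevel sets of polynomials, and distribution of zeros of random analytic
functions}, Algebra i Analiz {\bf14}:2 (2002), 214--234;
St. Petersburg Math. J. {\bf14} (2003), 351--366.

\bibitem[NSV2]{NSV2} F.~Nazarov, M.~Sodin and A.~Volberg, {\it Local
dimension-free estimates for volumes of sublevel sets of analytic functions},
Israel J. Math. {\bf133} (2003), 279--288; arXiv:math/0108213
(our references follow the numbering of the arXiv version).

\end{thebibliography}

\end{document}
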